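# The norm resolvent closure of point interactions in dimensions two and three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brasche and Ožanová approximated Schrödinger operators $-\Delta+m$ in the norm resolvent sense by the solvable operators $-\Delta+\varepsilon^2\Delta^2+\sum c_j\delta_{x_j}$. We strengthen their convergence theorem to the trace norm and show that the fourth-order term can be removed. We then determine exactly which operators can be approximated. In dimensions two and three, a self-adjoint operator is a norm resolvent limit of point interactions with finitely many centres if and only if it commutes with complex conjugation and its resolvent differs from the free resolvent by a compact operator. The Brasche–Ožanová operators with $\varepsilon\to0$ have the same limits, and so do the operators $-\Delta+V$ with $V\in C_c^\infty$.

## 1. Introduction

### 1.1 Previous results

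Measures are finite and real, and weak convergence is tested against bounded continuous functions. Put $A_\varepsilon=-\Delta+\varepsilon^2\Delta^2$ in $L^2(\mathbb R^d)$, $d\le3$. Brasche and Ožanová [BO, Theorems 3 and 6] proved two statements.

* **(BO1)** For fixed $\varepsilon>0$, weak convergence $\mu_n\to m$ implies $A_\varepsilon+\mu_n\to A_\varepsilon+m$ in the norm resolvent sense.
* **(BO2)** If $|m|$ is infinitesimally form bounded with respect to $-\Delta$, then $A_\varepsilon+m\to-\Delta+m$ in the norm resolvent sense as $\varepsilon\to0$. (They also prove this for infinite measures and all $d$, cases not considered here.)

Thus $-\Delta+m$ is an iterated limit of operators with finitely many point masses. For $d=1$ the fourth-order term is unnecessary [BFT]; see also [BF].

For $d=2,3$, approximation of $-\Delta+m$ by genuine point interactions was proved in the *strong* resolvent sense, under additional hypotheses, in [FHT, BFT, EN, O]. The most recent result I know is due to Cafiero, Correggi and Fermi [CCF]. They treat separated attractive centres with a bounded limiting density, in an electromagnetic background. They obtain strong resolvent convergence, and norm resolvent convergence when the background operator has compact resolvent. Tokmagambetov [T] studies the limits of point masses for $\Delta^2$ that collide at one point. I know of no earlier description of all norm resolvent limits of point interactions, or of Schrödinger operators, for $d=2,3$.

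### 1.2 Notation

We write $\|\cdot\|_p$ for the norm of the Schatten class $\mathfrak S_p$, with $\mathfrak S_\infty$ the compact operators. An operator is *real* if it commutes with complex conjugation.

For $\varepsilon\ge0$ and $\kappa>0$, let $g_{\varepsilon,\kappa}\in L^2$ be the convolution kernel of $G_{\varepsilon,\kappa}=(A_\varepsilon+\kappa^2)^{-1}$. We omit $\varepsilon$ when it is zero. Thus $g_\kappa(x)=K_0(\kappa|x|)/2\pi$ for $d=2$, and $g_\kappa(x)=e^{-\kappa|x|}/(4\pi|x|)$ for $d=3$. At the origin we assign the renormalized values
$$g_\kappa(0):=-\frac{\log(\kappa/2)+\gamma_{\rm Euler}}{2\pi}\quad(d=2),\qquad g_\kappa(0):=-\frac{\kappa}{4\pi}\quad(d=3).$$
With this convention $g_\kappa-g_\lambda$ is continuous on $\mathbb R^d$.

For a finite set $Y$, let $\gamma_Yq=\sum_{y\in Y}q_y\,g_\kappa(\cdot-y)$. A *point interaction* is one of the usual local operators $-\Delta_{\alpha,Y}$, $\alpha\in\mathbb R^Y$, of [AGHH, Chapters II.1 and II.4]. It is self-adjoint, and
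$$(-\Delta_{\alpha,Y}+\kappa^2)^{-1}=G_\kappa-\gamma_Y\Gamma^{-1}\gamma_Y^*,\qquad \Gamma_{xy}=g_\kappa(x-y)-\alpha_x\delta_{xy},\tag{1}$$
whenever $\Gamma$ is invertible. This is the case for large $\kappa$.

We define $H(\varepsilon,\mu)$ for two types of pairs.

* **(F)** $|\mu|$ is infinitesimally form bounded with respect to $A_\varepsilon$, which is automatic if $\varepsilon>0$ or $d=1$. Then $H(\varepsilon,\mu)$ is the form sum $A_\varepsilon+\mu$.
* **(P)** $\varepsilon=0$, $d\in\{2,3\}$, and $\mu=\sum_{y\in Y}c_y\delta_y$ with $Y$ finite and $c_y\neq0$. Then $H(0,\mu)=-\Delta_{\alpha,Y}$ with $\alpha_y=-1/c_y$.

Let $B_\kappa:L^2(dx)\to L^2(|\mu|)$ and $T_\kappa:L^2(|\mu|)\to L^2(|\mu|)$ be the integral operators with kernel $g_{\varepsilon,\kappa}(x-y)$. Let $S$ be multiplication by $d\mu/d|\mu|=\pm1$. Whenever $S+T_\kappa$ is invertible,
$$(H(\varepsilon,\mu)+\kappa^2)^{-1}=G_{\varepsilon,\kappa}-W_\kappa(\varepsilon,\mu),\qquad W_\kappa(\varepsilon,\mu):=B_\kappa^*(S+T_\kappa)^{-1}B_\kappa.\tag{2}$$
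For type (P) this is (1). For type (F) it is the standard Birman–Schwinger resolvent formula; see [BEKS] and [BO, Section III]. For type (F), moreover, $\|T_\kappa\|$ is the best constant $C$ in $\int|f|^2d|\mu|\le C\langle f,(A_\varepsilon+\kappa^2)f\rangle$. Hence $\|T_\kappa\|\to0$ as $\kappa\to\infty$.

Any two resolvents satisfy
$$R(z)-R'(z)=\big(1+(z-z_0)R(z)\big)\big(R(z_0)-R'(z_0)\big)\big(1+(z-z_0)R'(z)\big).$$
So convergence of resolvent differences, and their membership in $\mathfrak S_p$, can be checked at one common resolvent point $z_0=-\kappa^2$.

### 1.3 New results

**Theorem 1.** *Let $d\le3$. Let $(\varepsilon_n,\mu_n)$ be pairs of type (F) or (P), and let $(\varepsilon,m)$ be of type (F). Suppose that $\varepsilon_n\to\varepsilon\ge0$, that $\mu_n\to m$ weakly, and that*
$$\lim_{\lambda\to\infty}\limsup_{n\to\infty}\|T_\lambda(\varepsilon_n,\mu_n)\|=0.\tag{U}$$
*Then $W_\kappa(\varepsilon_n,\mu_n)\to W_\kappa(\varepsilon,m)$ in trace norm for every sufficiently large $\kappa$. In particular, $H(\varepsilon_n,\mu_n)\to H(\varepsilon,m)$ in the norm resolvent sense.*

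Condition (U) holds in each of the following cases.

* If $\varepsilon>0$, it follows from $\|T_\lambda\|\le\|\mu_n\|g_{\varepsilon_n,\lambda}(0)$. So (BO1) holds in trace norm with no extra hypothesis.
* If $\mu_n=m$ and $\varepsilon=0$, it follows from $A_{\varepsilon_n}\ge A_0$. This gives (BO2) for finite $m$.
* Take type (P) with $n$ centres at mutual distances at least $cn^{-1/d}$ and weights $|c_y|\le C/n$. The Schur test and comparison with $\int g_\lambda(x/2)\,dx$ give $\limsup_n\|T_\lambda\|=O(\lambda^{-2})$. So the field-free case of [CCF] holds in trace norm, without a trap and for weights of either sign.

The next theorem gives explicit approximants. For $z\in h\mathbb Z^d$ put $Q_z=z+[-h/2,h/2)^d$, and let
$$m_h=\sum_{z\in h\mathbb Z^d,\ |z|\le1/h}m(Q_z)\,\delta_z .$$
Call $m$ *$\beta$-regular*, where $0<\beta\le1$, if it has compact support and $|m|(B(x,r))\le Cr^{d-2+\beta}$ for all $x$ and $r$. Such measures are in the Kato class, so $(0,m)$ is of type (F).

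**Theorem 2.** *Let $d\in\{2,3\}$, and let $(0,m)$ be of type (F).*

(a) *The resolvent difference of the point interaction $H(0,m_h)$ and $-\Delta+m$ tends to zero in trace norm as $h\to0$.*

(b) *$A_\varepsilon+m_h\to-\Delta+m$ in the norm resolvent sense as $\varepsilon,h\to0$ jointly, provided that $\max_z|m(Q_z)|$ is $o(\varepsilon)$ for $d=3$, or $o(1/|\log\varepsilon|)$ for $d=2$. Here $o$ cannot be replaced by $O$.*

(c) *If $m$ is $\beta$-regular, the operator norm of the difference in (a) is $O(h^\beta\log(1/h))$.*

For a bounded $\delta$-interaction on a smooth compact planar curve, such as the circle computed in [BO] and [EN], part (c) gives the error $O(N^{-1}\log N)$ with at most $N$ centres.

Our main result identifies everything that can be approximated.

**Theorem 3.** *Let $d\in\{2,3\}$, and let $H$ be self-adjoint in $L^2(\mathbb R^d)$. The following are equivalent.*

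1. *$H$ is real and $(H-i)^{-1}-(-\Delta-i)^{-1}$ is compact.*
2. *$H$ is a norm resolvent limit of point interactions with finitely many centres.*
3. *$H$ is a norm resolvent limit of operators $A_{\varepsilon_n}+\mu_n$, with $0<\varepsilon_n\to0$ and $\mu_n$ finitely supported.*
4. *$H$ is a norm resolvent limit of operators $-\Delta+V_n$ with real $V_n\in C_c^\infty(\mathbb R^d)$.*

*If $H$ is real and the difference in statement 1 lies in $\mathfrak S_p$, $1<p<\infty$, then the convergence in statement 2 can be taken in $\mathfrak S_p$.*

No locality or semiboundedness of $H$ is assumed. The theorem covers $-\Delta+K$ for every real compact self-adjoint $K$. It also covers $-\nabla\cdot a\nabla$ for every real symmetric, bounded, uniformly elliptic $a$ equal to the identity outside a compact set.

Theorem 3 fails for $d=1$. There, $1_{(-\infty,0)}(H-i)^{-1}1_{(0,\infty)}$ has rank at most two for all the approximants, and hence for their limits.

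The approximants need not be uniformly bounded below. For point interactions this is unavoidable: they satisfy $-\Delta_{\alpha,Y}\le-\Delta$, and this inequality passes to limits of uniformly semibounded sequences.

## 2. Proof of Theorem 1

A weakly convergent sequence of signed measures on $\mathbb R^d$ is bounded in total variation and uniformly tight [Bog, Section 8.6]. The symbols of $G_{\varepsilon_n,\kappa}$ converge to that of $G_{\varepsilon,\kappa}$ uniformly and in $L^2$. In particular, $G_{\varepsilon_n,\kappa}\to G_{\varepsilon,\kappa}$ in norm, and the numbers $\|B_\kappa\|_2^2=\|\mu_n\|\,\|g_{\varepsilon_n,\kappa}\|_{L^2}^2$ are bounded in $n$.

Choose $\kappa$ so large that, for every $\lambda\ge\kappa$, we have $\|T_\lambda\|<1/4$ for the limit pair and for all sufficiently large $n$ (depending on $\lambda$). Fix $\lambda>\kappa$. For any of these pairs, write $B=B_\kappa$ and
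$$\Lambda=(\lambda^2-\kappa^2)\big(1-(\lambda^2-\kappa^2)G_{\varepsilon,\lambda}\big),\qquad \Phi=B^*SB.$$
The resolvent identity gives $G_{\varepsilon,\kappa}-G_{\varepsilon,\lambda}=G_{\varepsilon,\kappa}\Lambda G_{\varepsilon,\kappa}$. Both sides have continuous kernels, so for both types of pair
$$T_\kappa-T_\lambda=B\Lambda B^*.\tag{3}$$
The inverses of $S+T_\kappa$ and $S+B\Lambda B^*$ have norms at most $4/3$ and $2$. Hence $1+\Phi\Lambda$ is invertible, and $B^*(S+B\Lambda B^*)^{-1}B=(1+\Phi\Lambda)^{-1}\Phi$. Therefore
$$\big\|W_\kappa-(1+\Phi\Lambda)^{-1}\Phi\big\|_1\le3\|B\|_2^2\,\|T_\lambda\|.\tag{4}$$

Now $\Phi=\int P_x\,d\mu(x)$, where $P_x=\langle g_{\varepsilon,\kappa}(\cdot-x),\,\cdot\,\rangle\, g_{\varepsilon,\kappa}(\cdot-x)$. The map $x\mapsto P_x$ is bounded and continuous into $\mathfrak S_1$. Replacing $\varepsilon$ by $\varepsilon_n$ changes it by $o(1)$, uniformly in $x$.

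On a compact set, a partition of unity approximates this map uniformly by finite sums $\sum\chi_j(x)P_{x_j}$, with $\chi_j\in C_c$, $\chi_j\ge0$ and $\sum\chi_j\le1$. Tightness and weak convergence therefore give $\Phi_n\to\Phi$ in $\mathfrak S_1$.

Since also $\Lambda_n\to\Lambda$ in norm, we obtain $(1+\Phi_n\Lambda_n)^{-1}\Phi_n\to(1+\Phi\Lambda)^{-1}\Phi$ in $\mathfrak S_1$. By (4),
$$\limsup_n\|W_\kappa(\varepsilon_n,\mu_n)-W_\kappa(\varepsilon,m)\|_1\le C\Big(\limsup_n\|T_\lambda(\varepsilon_n,\mu_n)\|+\|T_\lambda(\varepsilon,m)\|\Big),$$
with $C$ independent of $\lambda$. Let $\lambda\to\infty$. ∎

## 3. Lattice approximation

From now on $d\in\{2,3\}$.

**Proof of Theorem 2(a) and (b).** Clearly $m_h\to m$ weakly, so we verify (U). If $z\ne z'$, $x\in Q_z$ and $y\in Q_{z'}$, then $|x-y|\le3|z-z'|$. Hence
$$0<g_\lambda(z-z')\le g_\lambda((x-y)/3)=3^{d-2}g_{\lambda/3}(x-y).$$
Testing $T_{\lambda/3}(0,m)$ on nonnegative functions that are constant on cubes, we see that the off-diagonal part of $T_\lambda(0,m_h)$ has norm at most $3\|T_{\lambda/3}(0,m)\|$. The diagonal part has norm at most $|g_\lambda(0)|\max_z|m(Q_z)|$. This tends to zero with $h$, because a form bounded measure has no atoms when $d\ge2$. This proves (a).

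For (b), use the partial fraction decomposition from [BO]. For fixed $\lambda$ and small $\varepsilon$,
$$g_{\varepsilon,\lambda}=c\,(g_{\lambda_1}-g_{\lambda_2}),\qquad c\to1,\quad\lambda\le\lambda_1\to\lambda,\quad\lambda_2\sim1/\varepsilon .$$
Thus $0\le g_{\varepsilon,\lambda}\le2g_\lambda$ away from the origin. Also, $g_{\varepsilon,\lambda}(0)$ is asymptotic to $1/(4\pi\varepsilon)$ for $d=3$ and to $|\log\varepsilon|/2\pi$ for $d=2$. The same two estimates give (U).

For sharpness, let $m$ be Lebesgue measure on $[-1/2,1/2)^d$, and let $1/h$ be an odd integer. All weights then equal $h^d$. Choose $\varepsilon$ so that $h^dg_{\varepsilon,1}(0)\to1$. The operators $T'_\lambda=T_\lambda(\varepsilon,m_h)-1$ satisfy (U) and (3), and $S+T_\kappa=2+T'_\kappa$. The proof of Theorem 1, with $2$ in place of $S$, shows that the limit is $-\Delta+m/2$. In particular, (U) cannot be omitted from Theorem 1. ∎

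Fix $\kappa>0$, take $\varepsilon=0$, and drop both from the notation. Suppose that $S+T$ is invertible for a measure $m$. For $x,y\notin\operatorname{supp}m$, put
$$e_x=g(\cdot-x)\in L^2(|m|),\qquad w_x=B^*(S+T)^{-1}e_x,\qquad W(x,y)=\langle e_x,(S+T)^{-1}e_y\rangle .$$

The next lemma contains Theorem 2(c). Its proof uses the standard device of viewing a point-scatterer matrix as an integral operator with a piecewise constant kernel.

**Lemma 4.** *Let $m$ be $\beta$-regular. Then $T$ is compact. If $S+T$ is invertible for $m$, it is invertible for $m_h$ when $h$ is small. In that case:*

* *$W(m_h)\to W(m)$ in $\mathfrak S_1$, and $\|W(m_h)-W(m)\|\le Ch^\beta\log(1/h)$;*
* *for $x,y\notin\operatorname{supp}m$, the vectors $w_x$ and numbers $W(x,y)$ for $m_h$ converge to those for $m$.*

**Proof.** Write $[x]=z$ for $x\in Q_z$, and put $\omega=h^\beta\log(1/h)$. Let $T_h$ and $B_h$ act on the same spaces as $T$ and $B$, with kernels $g([x]-[y])$ and $g([x]-y)$. We split the kernels of $T_h-T$ and $B_h-B$ into two regions.

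For $|x-y|>4h$, both kernels are bounded by $2h\,|g'|(|x-y|/2)$, where $g'$ is the radial derivative. The Lebesgue integral of this bound is $O(h)$. Since $|g'|(r)\le Cr^{1-d}$, summation over dyadic annuli shows that its $|m|$-integral over this region is $O(\omega)$, uniformly in the other variable. By the Schur test, both contributions have norm $O(\omega)$.

For $|x-y|\le4h$, the kernel of $T_h-T$ is bounded by $g(x-y)+Ch^{2-d}\log(1/h)$. Its $|m|$-integral over this region is again $O(\omega)$. By Cauchy–Schwarz, the corresponding part of $B_h-B$ has squared norm at most
$$4\int_{|u|\le5h}g(u)^2du\ \cdot\ \sup_y|m|(B(y,5h))\le Ch^{2+\beta}\log^2(1/h).$$
Thus $\|T_h-T\|+\|B_h-B\|\le C\omega$. In particular $T$ is compact, since $T_h$ has finite rank. Continuity of translations in $L^2$ also gives $B_h\to B$ in $\mathfrak S_2$.

Let $Z$ consist of the lattice points with $|m|(Q_z)>0$. Define $\Pi:\mathbb C^Z\to L^2(|m|)$ by $(\Pi q)(x)=q_{[x]}$. Put $\mathbf G=(g(z-z'))_{z,z'\in Z}$ and $\mathbf C=\Pi^*S\Pi=\operatorname{diag}(m(Q_z))$. Then $T_h=\Pi\mathbf G\Pi^*$ and $B_h=\Pi\gamma_Z^*$.

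For small $h$, the operator $S+T_h$ is invertible. Hence so is $1+\mathbf C\mathbf G$, and
$$\Pi^*(S+T_h)^{-1}\Pi=(1+\mathbf C\mathbf G)^{-1}\mathbf C .$$
The right side is the matrix $\Gamma^{-1}$ of (1) for $m_h$, extended by zero at the points where $m(Q_z)=0$. So the three objects for $m_h$ are obtained from those for $m$ by replacing $B,T,e_x$ with $B_h,T_h,e_x([\,\cdot\,])$. Finally, $e_x([\,\cdot\,])\to e_x$ uniformly on $\operatorname{supp}m$. All the assertions follow. ∎

## 4. An invisible shell that couples two distant points

This section contains the main construction. Three concentric $\delta$-shells are tuned to be asymptotically transparent. They nevertheless carry a surface wave of high angular momentum, which transmits a prescribed coupling between two antipodal points. The use of three merging $\delta$'s with strengths of the order of their inverse distance is borrowed from the one-dimensional approximations of the $\delta'$-interaction in [CS, ENZ].

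**Lemma 5.** *Fix $\kappa>0$, distinct points $a,b$, and a real number $t\neq0$. Let $Y'$ be a finite set disjoint from the sphere with diameter $[a,b]$. There exist $1$-regular measures $m_n$ with $S+T$ invertible, and points $a_n\to a$, $b_n\to b$, such that $Y_n=Y'\cup\{a_n,b_n\}$ is disjoint from $\operatorname{supp}m_n$ and the following hold for $m_n$:*

(i) *$\|W\|_p\to0$ for every $p>1$;*

(ii) *$\max_{x\in Y_n}\|w_x\|\to0$;*

(iii) *$W(a_n,b_n)=t$, while $W(x,y)\to0$ for $x\in Y_n$ and $y\in Y'$.*

**Proof.** We may assume that $a=-b=R\omega_0$ with $|\omega_0|=1$. Let $\sigma_j$ be surface measure on the sphere of radius $r_j=Re^{jh}$, for $j=-1,0,1$. We use
$$m=\sum_{j=-1}^1c_jr_j^{-1}\sigma_j,\qquad \mathbf C=\operatorname{diag}(c_{-1},c_0,c_1)=-h^{-1}\operatorname{diag}(2,4,2),$$
along a sequence $h\to0$ chosen in Step 4. Constants below do not depend on $h$.

**Step 1: separation of variables.** Write $x=r\omega$ and $r=Re^s$. For $\ell=0,1,2,\dots$ put $\nu=\ell+(d-2)/2$. Let $Z_\ell(\omega,\omega')$ be the kernel of the projection onto spherical harmonics of degree $\ell$. Then $Z_\ell(\omega,\pm\omega)=(\pm1)^\ell z_\ell$. Here $z_\ell=\nu/2\pi$ for $d=3$, while $z_0=1/2\pi$ and $z_\ell=1/\pi$ $(\ell\ge1)$ for $d=2$.

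Write radial functions as $r^{-(d-2)/2}v(s)$. The norm of $v$ is then that of $L^2(\mathbb R,r^2ds)$. The usual expansion of the Green function is
$$g(x-x')=(rr')^{-(d-2)/2}\sum_\ell\mathcal G_\nu(s,s')Z_\ell(\omega,\omega'),$$
where $\mathcal G_\nu=I_\nu(\kappa r_<)K_\nu(\kappa r_>)$ is the Green function of $\mathcal L_\nu=-\partial_s^2+\nu^2+\kappa^2r^2$.

Let $\phi_j=\phi_j^\nu$ be the bounded continuous function that solves $\mathcal L_\nu\phi_j=0$ off $\{-h,0,h\}$ and satisfies $\phi_j(ih)=\delta_{ij}$. Define the $3\times3$ matrix
$$(J_\nu)_{ij}=\int\big(\phi_i'\phi_j'+(\nu^2+\kappa^2r^2)\phi_i\phi_j\big)\,ds .$$
We have $\mathcal G_\nu(\cdot,jh)=\sum_i\phi_i\,\mathcal G_\nu(ih,jh)$. Consequently the matrix $(\mathcal G_\nu(ih,jh))_{ij}$ equals $J_\nu^{-1}$.

In the sector $\ell$, the operator $S+T$ is represented by $(\mathbf C^{-1}+J_\nu^{-1})|\mathbf C|$. Since $T$ is compact, $S+T$ is invertible as soon as all the matrices $J_\nu+\mathbf C$ are. In that case put
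$$X_\nu=J_\nu^{-1}(\mathbf C^{-1}+J_\nu^{-1})^{-1}J_\nu^{-1}=J_\nu^{-1}-(J_\nu+\mathbf C)^{-1}.$$
Then $W$ acts in the sector $\ell$ as
$$W_\nu=\sum_{i,j}(X_\nu)_{ij}\langle\phi_j,\cdot\rangle\phi_i .\tag{5}$$

For $0<\rho\le1$, let $x_\pm=\pm Re^{h+\rho}\omega_0$. At $s=h+\rho$ only $\phi_1$ is nonzero, and its value is
$$q_\nu=K_\nu(\kappa Re^{h+\rho})/K_\nu(\kappa Re^h).$$
Expanding $e_{x_\pm}$ in spherical harmonics gives
$$\|w_{x_\pm}\|^2=|x_+|^{2-d}\sum_\ell z_\ell\, q_\nu^2\,\Big\|\sum_i(X_\nu)_{i1}\phi_i\Big\|^2,\tag{6}$$
$$F(\rho):=W(x_+,x_-)=|x_+|^{2-d}\sum_\ell(-1)^\ell z_\ell\, q_\nu^2\,(X_\nu)_{11}.\tag{7}$$

By the maximum principle, $0\le\phi_j\le e^{-\nu|s-jh|}$, and $q_\nu$ decreases with $\nu$. For $\nu\ge2$ we therefore have
$$\|\phi_j\|^2\le C/\nu,\qquad ce^{-\nu\rho}\le q_\nu\le e^{-\nu\rho}.\tag{8}$$
The lower bound follows by integrating $-uK_\nu'(u)/K_\nu(u)=\nu+uK_{\nu-1}(u)/K_\nu(u)\le\nu+u$.

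**Step 2: fixed angular momentum.** For fixed $\nu$ and $h\to0$,
$$J_\nu=h^{-1}M+\operatorname{diag}(a_-,0,a_+)+O(h),\qquad M=\begin{pmatrix}1&-1&0\\-1&2&-1\\0&-1&1\end{pmatrix}.$$
Here $a_-=\kappa R\,(I_\nu'/I_\nu)(\kappa R)$ and $a_+=-\kappa R\,(K_\nu'/K_\nu)(\kappa R)$ are positive.

The kernel of $M$ is spanned by $u=(1,1,1)^T$. The kernel of the constant matrix $M+h\mathbf C$ is spanned by $v=(1,-1,1)^T$. Block inversion with respect to these kernels shows that $J_\nu+\mathbf C$ is invertible for small $h$, and that
$$X_\nu\to\frac{uu^T-vv^T}{a_-+a_+}.$$
The entries of this limit with $i,j\in\{-1,1\}$ vanish. Moreover $\|\phi_{\pm1}\|$ is bounded, and $\|\phi_0\|\to0$ because $\phi_0$ is supported in $[-h,h]$. Thus, for each fixed $\nu$,
$$X_\nu=O(1),\qquad\|W_\nu\|\to0,\qquad\Big\|\sum_i(X_\nu)_{i1}\phi_i\Big\|\to0.\tag{9}$$

**Step 3: an explicit model for large angular momentum.** For $\nu\ge2$, a superscript $0$ denotes the same objects with the term $\kappa^2r^2$ deleted from $\mathcal L_\nu$. The number $\xi^TJ_\nu\xi$ is the minimal energy of a function with values $\xi$ at the three nodes. Using $\sum\xi_j\phi_j^0$ as a trial function, together with $\|\phi_j^0\|^2\le C/\nu$, we get
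$$0\le J_\nu-J_\nu^0\le C/\nu.\tag{10}$$

Put $k=\nu h$. Then $(J_\nu^0)^{-1}=(e^{-k|i-j|}/2\nu)_{ij}$, and $h(J_\nu^0+\mathbf C)=P(k)$, where
$$P(k)=\frac{k}{\sinh k}\begin{pmatrix}e^k&-1&0\\-1&2\cosh k&-1\\0&-1&e^k\end{pmatrix}-\operatorname{diag}(2,4,2).$$
The vector $(1,0,-1)^T$ is an eigenvector with eigenvalue $E(k)=k+k\coth k-2$. On its orthogonal complement, the determinant of $P(k)$ is
$$E(k)(2k\coth k-4)-\frac{2k^2}{\sinh^2k}=\frac{4D(k)}{1-e^{-2k}},\qquad D(k)=(k-1)(k-2)-(k+2)e^{-2k}.$$

Since $E'\ge1$ and $E(3/4)<0<E(1)$, the function $E$ has exactly one zero $k_1$ on $[0,\infty)$. It is simple and lies in $(3/4,1)$.

Next, $D(k)=-k^2+O(k^3)$ near zero. We have $D<0$ on $(0,1)$, because $1-k<e^{-k}$ and $(2-k)/(2+k)<e^{-k}$. Clearly $D<0$ on $[1,2]$. Also $D'>0$ on $[2,\infty)$ and $D(9/4)>0$. So $D$ has exactly one positive zero $k_2$, which is simple and lies in $(2,9/4)$. In particular,
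$$2<k_2/k_1<3.\tag{11}$$

Thus $\det P$ has exactly three zeros on $[0,\infty)$, namely $0,k_1,k_2$, and all are simple. Moreover $P(k)/k\to2I$ as $k\to\infty$. With $\nu_1=k_1/h$ and $\nu_2=k_2/h$, it follows that
$$\|(J_\nu^0+\mathbf C)^{-1}\|\le Cb_\nu,\qquad b_\nu:=\frac1\nu+\frac1{|\nu-\nu_1|}+\frac1{|\nu-\nu_2|}.\tag{12}$$
Finally,
$$\nu\,(X_\nu^0)_{11}=f(\nu h),\qquad f(k)=\tfrac12-k\,(P(k)^{-1})_{11}=-\frac{k_1}{2E'(k_1)(k-k_1)}+f_0(k),\tag{13}$$
where $f_0$ is analytic in a neighbourhood of $[0,k_1]$.

**Step 4: tuning one mode close to resonance.** For a large integer $L$, put
$$\nu_*=L+\frac{d-2}2,\qquad \eta=\frac{(-1)^{L+1}\operatorname{sign}t}{(\log L)^2},\qquad h=\frac{k_1}{\nu_*-\eta}.$$
Then $\nu_*=\nu_1+\eta$ and $h\asymp1/L$.

By (11), $k_2/k_1$ is not an integer. For at least one of any two consecutive values of $L$, the number $(k_2/k_1)\nu_*$ therefore has distance at least $\frac12\operatorname{dist}(k_2/k_1,\mathbb Z)$ from $\mathbb Z+(d-2)/2$. Let $L\to\infty$ through such values. Then $|\nu-\nu_2|\ge c>0$ for all $\ell$, and $|\nu-\nu_1|\ge1/2$ for $\ell\neq L$. Consequently, with sums taken over $\nu\ge2$,
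$$b_{\nu_*}\le\frac C{|\eta|},\qquad\sum_{\ell\ne L}b_\nu^p\le C_p\quad(p>1),\qquad\sum_{\ell\ne L}\nu^{d-2}b_\nu e^{-2\nu h}\le Ch^{2-d}\log\frac1h.\tag{14}$$

For $\nu\le\nu_1/2$ we have $b_\nu\le3/\nu$. For $\nu>\nu_1/2$ we have $b_\nu/\nu\le Ch/|\eta|\to0$. By (10), (12) and a Neumann series, there is a constant $\nu_0\ge2$ such that, for large $L$ and all $\nu\ge\nu_0$, the matrix $J_\nu+\mathbf C$ is invertible and
$$\|X_\nu\|\le Cb_\nu,\qquad\|X_\nu-X_\nu^0\|\le Cb_\nu^2/\nu.\tag{15}$$
Step 2 covers the finitely many $\nu<\nu_0$. So $S+T$ is invertible for large $L$.

**Step 5: the shell is invisible.** Let $1<p<\infty$. For $\nu\ge\nu_0$, the operator $W_\nu$ has rank at most three and occurs with multiplicity $O(\nu^{d-2})$. By (5), (8) and (15), its norm is at most $Cb_\nu/\nu$. For fixed $N\ge\nu_0$, the sectors $\nu\ge N$ therefore contribute at most
$$C\sum_{\nu\ge N}\nu^{1-p}b_\nu^p\le CN^{1-p}+Ch^{p-1}|\eta|^{-p}$$
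to $\|W\|_p^p$. The other sectors tend to zero by (9). Letting $L\to\infty$ and then $N\to\infty$ proves (i).

Now put
$$\rho_0=h+\frac{d-2}{4k_1}\,h\log\frac1h,\qquad\text{so that}\quad e^{-2\nu_1(\rho_0-h)}=h^{(d-2)/2}.$$
For $\rho\in[\rho_0,1]$ and $\nu\ge\nu_0$, the terms of (6) are at most $C\nu^{d-3}b_\nu^2e^{-2\nu\rho_0}$.

For $\nu\le\nu_1/2$ this bound is at most $C\nu^{-2}$. So that part of (6) tends to zero, by (9) and dominated convergence. By (14), the remaining part is at most
$$Ch^{3-d}e^{-\nu_1\rho_0}\eta^{-2}\le Ch^{1/4}\eta^{-2}\to0 .$$
Hence
$$\sup_{\rho_0\le\rho\le1}\|w_{x_\pm}\|\to0.\tag{16}$$

**Step 6: the antipodal coupling is large.** We claim that
$$(\operatorname{sign}t)\,F(\rho_0)\to+\infty.\tag{17}$$
By (13) and (15),
$$(X_{\nu_*})_{11}=-\frac1{2E'(k_1)\eta}+O(h\eta^{-2}).$$
Also $z_L\asymp h^{2-d}$, and $q_{\nu_*}^2\asymp h^{(d-2)/2}$ at $\rho=\rho_0$ by (8). So the term $\ell=L$ of (7) has the sign of $t$, and its size is comparable to $h^{-(d-2)/2}\log^2(1/h)$. It suffices to show that the other terms sum to $O(h^{-(d-2)/2}\log(1/h))$.

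The terms with $\nu<\nu_0$ contribute $O(1)$ by (9). For $d=2$, the required bound now follows directly from (8), (14) and (15).

For $d=3$, split the sum at $\bar\nu=\nu_1-h^{-1/2}$. The terms with $\nu>\bar\nu$ and $\ell\neq L$ contribute at most
$$Ce^{-2\bar\nu(\rho_0-h)}\sum_{\ell\ne L}\nu b_\nu e^{-2\nu h}\le Ch^{1/2}\cdot h^{-1}\log(1/h).$$
For $\nu_0\le\nu\le\bar\nu$, replacing $X_\nu$ by $X_\nu^0$ costs at most $C\sum_{\ell\ne L}b_\nu^2=O(1)$. Apart from a bounded factor, what remains is
$$\sum_{\nu_0\le\nu\le\bar\nu}(-1)^\ell f(\nu h)\,q_\nu^2 .$$
By (13), the supremum and the total variation of $f$ on $[0,k_1-h^{1/2}]$ are $O(h^{-1/2})$. The sequence $q_\nu^2$ is monotone with values in $[0,1]$. A finite alternating sum satisfies $|\sum(-1)^\ell u_\ell|\le\max|u_\ell|+\sum|u_{\ell+1}-u_\ell|$. So this last sum is $O(h^{-1/2})$, and (17) is proved.

**Step 7: conclusion.** Let $y$ stay at distance at least $2\delta$ from the shells, with $\delta>0$ fixed. By the mean value property for $-\Delta+\kappa^2$, there is a radial $\psi\in C_c^\infty(B(0,\delta))$ with $g*\psi=g$ outside $B(0,\delta)$. Thus $e_y=B\psi_y$, where $\psi_y=\psi(\cdot-y)$. It follows that
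$$w_y=W\psi_y,\qquad W(x,y)=\langle w_x,\psi_y\rangle.\tag{18}$$

By (i) and (18), $F(\rho)\to0$ for each fixed $\rho\in(0,1]$. The function $F$ is continuous, so (17) and the intermediate value theorem give numbers $\rho_L\ge\rho_0$ with $\rho_L\to0$ and $F(\rho_L)=t$. Take the corresponding points $x_+$ and $x_-$ as $a_n$ and $b_n$. Then (ii) and (iii) follow from (i), (16) and (18). ∎

## 5. Proof of Theorem 3

We create nonlocal couplings one at a time. A similar overall strategy was used for diffusion functionals by Camar-Eddine and Seppecher [CES].

Fix $\kappa>0$. Let $\Gamma$ be any invertible real symmetric matrix indexed by a finite set $Y\subset\mathbb R^d$. Call a pair $\{x,y\}$ of distinct points a *defect* if $\Gamma_{xy}\neq g(x-y)$. Let $\mathcal K_j$ be the set of all operators $\gamma_Y\Gamma^{-1}\gamma_Y^*$, with $Y$ arbitrary, for which $\Gamma$ has at most $j$ defects. By (1), $G-K$ is the resolvent of a point interaction for every $K\in\mathcal K_0$.

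**Proposition 6.** *For $1<p\le\infty$, the set $\mathcal K_0$ is dense in the real self-adjoint operators of $\mathfrak S_p$.*

**Proof.** The Fourier transform of $g$ has no zeros, so the real span of the translates of $g$ is dense in real $L^2$. Hence every real self-adjoint element of $\mathfrak S_p$ is a limit of operators $\gamma_YM\gamma_Y^*$ with $M$ real and symmetric. After a small perturbation, $M$ is invertible. Thus $\bigcup_j\mathcal K_j$ is dense, and it suffices to prove $\mathcal K_j\subset\overline{\mathcal K_{j-1}}$ for $j\ge1$.

Let $\Gamma$ have $j$ defects, one of which is $\{a,b\}$. Put $Y'=Y\setminus\{a,b\}$. We may assume that $Y'$ avoids the sphere with diameter $[a,b]$. Indeed, we can move the points of $Y'$ slightly while keeping all the numbers $\Gamma_{xy}-g(x-y)$ fixed. This preserves the defects and changes the operator continuously.

Apply Lemma 5 with $t=g(a-b)-\Gamma_{ab}$. For $x\in Y$, let $x_n$ denote the corresponding point of $Y_n$. By Lemma 4, we can replace each $m_n$ by a sufficiently fine lattice approximation. This gives a finite set $Z_n$ disjoint from $Y_n$, and an invertible matrix $\Gamma_{Z_n}$ without defects. The associated objects $W_n$, $w_{n,x}$, $W_n(x,y)$ satisfy (i)–(iii), except that now $W_n(a_n,b_n)\to t$.

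Define a real symmetric matrix $\Gamma_n'$ on $Y_n$, indexed by $Y$, by
$$(\Gamma'_n)_{xy}=\begin{cases}\Gamma_{xx}+W_n(x_n,x_n),&x=y,\\ g(a_n-b_n),&\{x,y\}=\{a,b\},\\ \Gamma_{xy}-g(x-y)+g(x_n-y_n),&\text{otherwise.}\end{cases}$$
With $N_n=(g(z-x_n))_{z\in Z_n,\,x\in Y}$, the matrix
$$\widetilde\Gamma_n=\begin{pmatrix}\Gamma_n'&N_n^T\\N_n&\Gamma_{Z_n}\end{pmatrix}$$
on $Y_n\cup Z_n$ has $j-1$ defects. Its Schur complement is
$$\Sigma_n=\Gamma_n'-N_n^T\Gamma_{Z_n}^{-1}N_n=\Gamma'_n-\big(W_n(x_n,y_n)\big)_{x,y\in Y}.$$
By (iii) and the choice of $t$, we have $\Sigma_n\to\Gamma$. So $\widetilde\Gamma_n$ is invertible for large $n$, and block inversion gives
$$\gamma_{Y_n\cup Z_n}\widetilde\Gamma_n^{-1}\gamma_{Y_n\cup Z_n}^*=W_n+U_n\Sigma_n^{-1}U_n^*,\qquad U_nq=\sum_{x\in Y}q_x\big(g(\cdot-x_n)-w_{n,x_n}\big).$$
By (i), $W_n\to0$ in $\mathfrak S_p$. By (ii), $U_n\to\gamma_Y$ on the fixed finite-dimensional space $\mathbb C^Y$. The right side therefore tends to $\gamma_Y\Gamma^{-1}\gamma_Y^*$ in $\mathfrak S_p$. ∎

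**Proof of Theorem 3.**

*Each of 2, 3 and 4 implies 1.* All the approximants are real. Their resolvents differ by compact operators from those of $-\Delta$ or $A_{\varepsilon_n}$, and $(A_{\varepsilon_n}-i)^{-1}\to(-\Delta-i)^{-1}$ in norm. Reality and compactness pass to the limit.

*1 implies 2.* By Weyl's theorem, the essential spectrum of $H$ is $[0,\infty)$. So some $-\kappa^2<0$ lies in the resolvent set of $H$. The operator $G_\kappa-(H+\kappa^2)^{-1}$ is real, self-adjoint and compact. Proposition 6 gives statement 2, together with the assertion about $\mathfrak S_p$.

Norm resolvent convergence is metrizable. For the remaining two implications it therefore suffices to approximate a single point interaction. Write it in the form (1), with $\Gamma$ invertible.

*2 implies 3.* Put $\mu_\varepsilon=\sum_yc_y\delta_y$, where $1/c_y=\Gamma_{yy}-g_{\varepsilon,\kappa}(0)$. This number is nonzero for small $\varepsilon$. By (2),
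$$W_\kappa(\varepsilon,\mu_\varepsilon)=\gamma_{Y,\varepsilon}\Gamma_\varepsilon^{-1}\gamma_{Y,\varepsilon}^*,\qquad(\Gamma_\varepsilon)_{xy}=\delta_{xy}/c_y+g_{\varepsilon,\kappa}(x-y),$$
where $\gamma_{Y,\varepsilon}$ is formed with $g_{\varepsilon,\kappa}$. As $\varepsilon\to0$, we have $g_{\varepsilon,\kappa}\to g_\kappa$ in $L^2$ and pointwise away from the origin. Hence $\Gamma_\varepsilon\to\Gamma$ and $\gamma_{Y,\varepsilon}\to\gamma_Y$, which proves the convergence.

*2 implies 4.* Let $\sigma_y$ be normalized surface measure on the sphere of radius $r$ about $y$. On $L^2(\sigma_y)$, the operator with kernel $g$ acts on spherical harmonics of degree $\ell$ as multiplication by
$$\tau_\ell=|S^{d-1}|^{-1}r^{2-d}I_\nu(\kappa r)K_\nu(\kappa r).$$
For $\nu>0$ the maximum principle gives $I_\nu K_\nu\le1/(2\nu)$. As $r\to0$, we have $(I_0K_0)(\kappa r)\to\infty$ and $(I_{1/2}K_{1/2})(\kappa r)\to1$. In both dimensions, therefore, $\tau_0-\sup_{\ell\ge1}\tau_\ell\to\infty$.

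Put $m^{(r)}=\sum_yc_y\sigma_y$, with $1/c_y=\Gamma_{yy}-\tau_0$. Transferring (2) to $\bigoplus_yL^2(\sigma_y)$ gives
$$W=\widetilde B^*\big(\operatorname{diag}(1/c_y)+\widetilde T\big)^{-1}\widetilde B,$$
where $\widetilde B$ and $\widetilde T$ have kernel $g$. Split this space into the functions constant on each sphere and their orthogonal complement. The kernel between the spheres about distinct centres $x,y$ tends uniformly to $g(x-y)$. Hence, in norm,
$$\operatorname{diag}(1/c_y)+\widetilde T=(\Gamma\oplus D_r)+o(1),\qquad\|D_r^{-1}\|\to0,\qquad\widetilde B=(\gamma_Y^*\oplus0)+o(1).$$
So $-\Delta+m^{(r)}\to-\Delta_{\alpha,Y}$ in the norm resolvent sense.

Finally, fix $r$ and let $V_n=m^{(r)}*\varphi_n\in C_c^\infty$, with standard nonnegative mollifiers $\varphi_n$. These converge weakly to $m^{(r)}$. By translation invariance, $|V_n|\le|m^{(r)}|*\varphi_n$ satisfies every form bound that $|m^{(r)}|$ satisfies. Thus (U) holds, and Theorem 1 gives $-\Delta+V_n\to-\Delta+m^{(r)}$ in the norm resolvent sense. ∎
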